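\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The exact size of linearization discs in $p$-adic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the linearization disc of $\lambda x+x^2$ over $\Cp$ for every prime $p$ and every $\lambda$ on the unit sphere that is not a root of unity. The radius is given by a finite formula, which applies to every polynomial and to every integral power series with a nonzero periodic point in the open unit disc. We also decide when there is a periodic point on the boundary. For each multiplier we find the optimal lower bound for the radius, together with the power series that attain it. For quadratic maps the radius takes a closed form near every root of unity and, for odd $p$, on every minimally ramified residue class. Finally, the quotient of the quadratic radius by the small divisor estimate extends to a locally Lipschitz function on the whole unit sphere.
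\end{abstract}

\vspace{1.5ex}\noindent {\bf Mathematics Subject Classification (2020):} 37P20, 37F50, 12H25, 11S82

\vspace{1.5ex}\noindent {\bf Key words:} linearization, small divisors, $p$-adic numbers, iterative logarithm, periodic points

\section{Introduction}

This paper concerns the size of the disc on which a $p$-adic power series is conjugate to its linear part. Let $\cO$ be the ring of integers of $\Cp$, with $|p|=1/p$. For $\lambda\in\Cp$ with $|\lambda|=1$, not a root of unity, put
\[
\cF_\lambda=\lambda x+x^2\cO[[x]],\qquad P_\lambda(x)=\lambda x+x^2 .
\]
Every convergent germ with multiplier $\lambda$ belongs to $\cF_\lambda$ after a change of scale. Herman and Yoccoz \cite{HY} proved that for $f\in\cF_\lambda$ the formal solution $g(x)=x+\cdots$ of the Schr\"oder equation
\[
g\circ f=\lambda g
\]
converges near the origin. We call $g$ the \emph{conjugacy function}. The \emph{linearization disc} $\Delta_f$ is the largest disc about the origin, inside the open unit disc, on which $g$ converges and is one-to-one. Its radius is denoted by $r=r(f)$.

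Estimates of $\Delta_f$ for polynomials over $\mathbb{Q}_p$ were given by Thiran, Verstegen and Weyers \cite{TVW}, and by Pettigrew, Roberts and Vivaldi \cite{PRV}. Over $\Cp$, Lindahl \cite{L09,L13} proved that $r(f)\geq\sigma(\lambda)$, where $\sigma(\lambda)$ is the geometric mean of the small divisors $|1-\lambda^i|$. His main theorem states that
\begin{equation}\label{lindahl}
r(P_\lambda)=|1-\lambda|^{-1/p}\sigma(\lambda)\qquad\text{if $p$ is odd and $1/p<|1-\lambda|<1$.}
\end{equation}
In \cite{L13} he extended this to series $\lambda x+a_2x^2+a_3x^3+\cdots$ with $|a_2|=|a_2^2-a_3|=1$, and showed that these have no periodic point on the boundary of $\Delta_f$. The multipliers in (\ref{lindahl}) all lie in one of the infinitely many residue classes of the unit sphere.

We have three purposes. The first is to find $r(f)$ with no restriction on the prime, the multiplier or the degree. The second is to replace $\sigma$ by the best possible lower bound. The third is to describe $r(P_\lambda)$ as a function on the whole unit sphere. Here we obtain a $p$-adic counterpart of the theorem of Buff and Ch\'eritat \cite{BC} that the Brjuno function estimates the size of complex quadratic Siegel discs up to a continuous error.

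Our method rests on the iterative logarithm of Lubin \cite{Lub} and Rivera-Letelier \cite{RL}. As noted in \cite{L09,L13}, it expresses $g$ as the solution of a first order differential equation. For equations with a polynomial coefficient, the radius of convergence was computed by Christol \cite{Ch} and Richard \cite{Ri}, building on work of Pulita \cite{Pu}. Our equation has a transcendental coefficient with poles at the periodic points. We show that it can be truncated at an explicit order without changing the radius, unless the disc reaches a periodic point. One step is a quantitative form of Pulita's splitting of a rank one equation into a positive, a constant and a negative part. The optimal lower bound comes from a refinement of Lindahl's search for dominating terms in the recursion for $g$. It is related to minimal ramification through the work of Lindahl and Rivera-Letelier \cite{LRL}.

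\section{Summary of results}

We write $D_t(a)$, $\overline D_t(a)$ and $S_t(a)$ for the open disc, the closed disc and the sphere of radius $t$ about $a$, and we put
\[
\varpi=p^{-1/(p-1)},\qquad G(x)=g(x)/x.
\]
Let $\rho=\rho(f)$ be the largest $t\leq1$ such that $D_t(0)$ contains no nonzero periodic point of $f$. It can be read off from the Newton polygon of a single iterate (Corollary \ref{cor rho}).

Fix roots of unity $\zeta_n$ of order $p^n$ with $\zeta_{n+1}^p=\zeta_n$. Given $H=\sum_{k\geq1}\eta_kx^k$ and an integer $N\geq1$, let $n(k)$ be the least integer with $kp^{n(k)}>N$, and put
\begin{equation}\label{def RN}
R_N(H)=\min_{1\leq k\leq N}|e_k|^{-1/k},\quad\text{where}\quad
\sum_{k\geq0}e_kx^k=\exp\Bigl(\sum_{k=1}^N\frac{\eta_kx^k}{\zeta_{n(k)}-1}\Bigr).
\end{equation}
The number $r_N=R_N(\log G)$ is obtained by finitely many algebraic operations from the first $N+1$ coefficients of $f$.

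In (\ref{def theta}) we attach to the periodic points on $S_\rho(0)$ a number $\theta\in(0,1]$ and an integer $M$. The number $\theta$ is a minimum of finitely many terms. Each term is either of the form (\ref{def RN}) or a function of the distance from a sum of residues to $\Zp$. Our main result is the following.

\begin{thmA}[The exact linearization disc]\label{thmA}
Let $p$ be any prime and let $f\in\cF_\lambda$. For every $N\geq1$,
\begin{equation}\label{truncation}
\min\{r,\rho_N\}=\min\{r_N,\rho_N\},\qquad\text{where }\rho_N=(2N)^{-1/N}\rho .
\end{equation}
Suppose that $\rho<1$, as is the case for every $P_\lambda$. Then $\Delta_f$ is the open disc $D_r(0)$, its radius is a rational power of $p$, and the following statements hold:
\begin{enumerate}
\item If $\theta=1$, then $r=\rho$ and there is a periodic point on $S_r(0)$.
\item If $\theta<1$, then $r<\rho$, and $r=r_N$ for every $N$ with $2N\theta^{N/M}<1$.
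\end{enumerate}
\end{thmA}

After a change of scale, every nonlinear polynomial in $\cF_\lambda$ satisfies $\rho<1$. Note that (\ref{truncation}) can be used without knowing $\theta$: as soon as $r_N<\rho_N$, we have $r=r_N$.

Let $m$ be the least positive integer with $|1-\lambda^m|<1$. It is prime to $p$. Lindahl's estimate, evaluated in closed form in \cite[Section 4]{L13}, is
\begin{equation}\label{def sigma}
\sigma(\lambda)=\lim_{k\to\infty}\prod_{i=1}^k|1-\lambda^i|^{1/k}
=\prod_{n\geq0}|1-\lambda^{mp^n}|^{(p-1)/(mp^{n+1})}.
\end{equation}
For $\delta\geq0$ put
\[
\kappa(\delta)=\exp\int_{\Zp}\log\max\{|t|,\delta\}\,dt=\prod_{n\geq0}\max\{p^{-n},\delta\}^{(p-1)/p^{n+1}} .
\]
This function is strictly increasing. It equals $\varpi$ at $0$, $\delta^{1/p}$ on $[1/p,1]$, and $\delta$ on $[1,\infty)$.

Following \cite{LRL}, the reduction $\bar f$ of $f$ is \emph{minimally ramified} if, for every $j\geq0$, the series $\bar f^{\circ mp^j}(x)/x-1$ has the least possible order $m(1+p+\dots+p^j)$. For odd $p$ this is a condition on two coefficients, see (\ref{minram}).

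\begin{thmA}[Optimal estimate of linearization discs]\label{thmB}
For every $p$ and every $\lambda$,
\[
\min_{f\in\cF_\lambda}r(f)=\tau(\lambda):=\kappa(|1-\lambda^m|)^{-1/m}\,\sigma(\lambda).
\]
If $p$ is odd and $|1-\lambda^m|>1/p$, then $r(f)=\tau(\lambda)$ if and only if $\bar f$ is minimally ramified.
\end{thmA}

In particular, the bound $\sigma$ is never attained. Theorem \ref{thm extremal} describes the extremal series for all $p$ and $\lambda$.

We turn to quadratic maps. For a root of unity $\zeta$ of order $n$, write
\[
P_\zeta^{\circ n}(x)=x+A(\zeta)x^{n+1}+\cdots .
\]
The algebraic integer $A(\zeta)$ is nonzero, see Section \ref{section closed}.

\begin{thmA}[Closed forms for quadratic maps]\label{thmC}\
\begin{enumerate}
\item Let $p$ be odd and let the reduction of $P_\lambda$ be minimally ramified. Then
\[
\frac{r(P_\lambda)}{\sigma(\lambda)}=
\begin{cases}
|1-\lambda^m|^{-1/(mp)}, & \text{if }|1-\lambda^m|>1/p,\\[1ex]
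\kappa\bigl(\dist\bigl(\frac{\log\lambda^m}{\log\mu},\Zp\bigr)\bigr)^{-1/m}, & \text{if }|1-\lambda^m|\leq1/p,
\end{cases}
\]
where $\mu$ is the multiplier of the unique cycle on $S_\rho(0)$.
\item Let $p$ be any prime and let $\zeta$ be any root of unity, of order $n$. Put $d=1$ if $p\nmid n$ and $d=\varpi$ if $p\mid n$. Suppose that $0<|\lambda-\zeta|\leq(\varpi d^n|A(\zeta)|)^2$. Then $S_\rho(0)$ contains exactly one cycle. It has period $n$, and if $\mu$ is its multiplier, then
\[
r(P_\lambda)^n=\Bigl|\frac{1-\lambda^n}{A(\zeta)}\Bigr|\,\frac{\varpi}{\kappa(\dist(\alpha,\Zp))},
\qquad \alpha=\frac{\log\lambda^n}{\log\mu}.
\]
\end{enumerate}
\end{thmA}

The first line of statement 1 with $m=1$ is (\ref{lindahl}). For each $m$, the hypothesis of statement 1 holds for all but finitely many primes (Remark \ref{rem almost all}). By Theorem \ref{thmB}, the first line is false in every other residue class when $p$ is odd. In those classes, and for $p=2$, we obtain a closed form only near the roots of unity. Elsewhere the radius is given by Theorem \ref{thmA}.

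\begin{thmA}[Dependence on the multiplier]\label{thmD}
Let $p$ be any prime.
\begin{enumerate}
\item The function $\Upsilon(\lambda)=\log\bigl(r(P_\lambda)/\sigma(\lambda)\bigr)$ extends to a locally Lipschitz function on $S_1(0)$. At a root of unity $\zeta$ of order $n$, the number $e^{-n\Upsilon(\zeta)}$ equals $\varpi|A(\zeta)|$ if $p\nmid n$, and $|A(\zeta)|$ if $p\mid n$.
\item The set $\mathcal E$ of multipliers for which $P_\lambda$ has a periodic point on $S_r(0)$ meets every residue class and is nowhere dense. The radius $r(P_\lambda)$ is constant near every multiplier outside $\mathcal E$.
\end{enumerate}
\end{thmA}

The H\"older exponent $1$ is optimal (Remark \ref{rem lip}). It may be compared with the exponent $1/2$ proposed in the complex case by Marmi, Moussa and Yoccoz \cite{MMY}. We do not know whether $\Upsilon$ is bounded.

\section{Preliminaries}

\subsection{Non-Archimedean power series}

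For $u=\sum u_kx^k$ put $\|u\|_t=\sup_k|u_k|t^k$. The same symbol denotes the multiplicative extension of this norm to rational functions. We shall use the inequalities
\[
|k|\geq|k!|\geq\varpi^{k-1},\qquad |k|\geq1/k,\qquad \varpi\geq1/2,
\]
and the fact that distinct roots of unity are at distance at least $\varpi$. See \cite{Sch} for background.

For $E=1+\sum_{k\geq1}E_kx^k$ define
\[
\rad E=\inf_{k\geq1}|E_k|^{-1/k}.
\]
By the theory of Newton polygons, $\rad E\geq t$ if and only if $E$ converges and has no zeros on $D_t(0)$. This holds if and only if $xE$ converges and is one-to-one on $D_t(0)$. Hence
\[
r(f)=\min\{1,\rad G\}.
\]
The series with $\rad E\geq t$ form a multiplicative group, so
\begin{equation}\label{group}
\rad E_2\geq t\quad\Longrightarrow\quad\min\{t,\rad E_1E_2\}=\min\{t,\rad E_1\}.
\end{equation}
The bound for $|k!|$ gives
\begin{equation}\label{exp}
H(0)=0,\quad \|H\|_t\leq\varpi\quad\Longrightarrow\quad\rad e^H\geq t.
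\end{equation}
Finally, $\min\{1,\rad E\}$ is unchanged by an invertible substitution in $x\cO[[x]]$.

\begin{lemma}\label{lemma binomial}
For $\alpha\in\Cp$ we have $\min\{1,\rad(1+x)^\alpha\}=\varpi/\kappa(\dist(\alpha,\Zp))$.
\end{lemma}

\begin{proof}
If $\alpha\in\Zp$, both sides equal $1$. Otherwise let $a\in\Zp$ be a point nearest to $\alpha$, at distance $\delta>0$. The sequence $|\alpha-i|=\max\{|a-i|,\delta\}$ is periodic in $i$, with geometric mean $\kappa(\delta)$. As $|k!|^{1/k}\to\varpi$, the binomial series has radius of convergence $\varpi/\kappa(\delta)<1$. It has no zeros on the open disc of this radius, because its logarithmic derivative has no poles there.
\end{proof}

\begin{proposition}[Richard {\cite[Th\'eor\`eme 3]{Ri}}]\label{prop richard}
If $H$ is a polynomial of degree at most $N$ with $H(0)=0$, then $\rad e^H=R_N(H)$.
\end{proposition}

\begin{proof}
Since we allow $\deg H<N$, we recall Richard's argument. By scaling, it suffices to show that $e^H\in\cO[[x]]$ if and only if $e_1,\dots,e_N\in\cO$. A series $\exp(\sum w_kx^k/k)$ is integral up to degree $N'\leq\infty$ if and only if, for each $j$ prime to $p$, the numbers $w_{jp^i}$ with $jp^i\leq N'$ are the ghost components of a Witt vector over $\cO$. Let $I_n$ be the ideal of Witt vectors over $\cO$ whose ghost components vanish from index $n$ on. The vector $[\zeta_n]-1$ has ghost components $\zeta_n-1,\dots,\zeta_1-1,0,\dots$, so the assertion is that it generates $I_n$.

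This is clear for $n=0$. Let $a\in I_n$, and let $w$ be its ghost component of index $n-1$. Applying the Frobenius $n-1$ times shows that $\exp(wx)$ is integral, so $|w|\leq\varpi=|\zeta_1-1|$. Choose $b\in\cO$ with $b^{p^{n-1}}=w/(\zeta_1-1)$. Then $a-[b]([\zeta_n]-1)\in I_{n-1}$. By induction this vector is a multiple of $[\zeta_n]^p-1$, and hence of $[\zeta_n]-1$.
\end{proof}

\subsection{The iterative logarithm}

We need the following quantitative form of the construction in \cite{Lub,RL}.

\begin{lemma}\label{lemma log}
Let $\phi\in\cF_\Lambda$ have conjugacy function $g$. Suppose that $0<t<1$ and $\|\phi-x\|_t<\varpi t$. Then
\begin{equation}\label{ode}
\frac{xg'(x)}{g(x)}=\frac{(\Lambda-1)x}{\phi(x)-x}\,V(x),
\end{equation}
where $V(0)=1$ and $V$ converges and has no zeros on $\overline D_t(0)$. Every periodic point of $\phi$ in $\overline D_t(0)$ is fixed. At a fixed point $z\in\overline D_t(0)$ with $\phi'(z)\neq1$, the meromorphic continuation of $g'/g$ has a simple pole with residue $\log\Lambda/\log\phi'(z)$.
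\end{lemma}

\begin{proof}
Let $Tu=u\circ\phi$ act on the Banach algebra of series with $|u_k|t^k\to0$, and put $\vartheta=\|\phi-x\|_t/t<\varpi$. We have $(T-1)u=(\phi-x)\tilde u$ with $\|\tilde u\|_t\leq\|u\|_t/t$. Hence $\|T-1\|\leq\vartheta$, and $(T-1)^kx$ is the product of $\phi-x$ and a series of norm at most $\vartheta^{k-1}$. Therefore
\[
\phi_*:=(\log T)x=(\phi-x)v,\qquad \|v-1\|_t\leq\sup_{k\geq2}\vartheta^{k-1}/|k|<1.
\]
Since $T^j=\exp(j\log T)$, we have $\phi_*=\lim_n(\phi^{\circ p^n}-x)/p^n$. Substitute $\phi^{\circ p^n}=g^{-1}(\Lambda^{p^n}g)$ and take the limit in each coefficient. This gives $\phi_*=(\log\Lambda)g/g'$, which is (\ref{ode}) with $V=v(0)/v$.

Each iterate of $\phi$ satisfies the hypothesis and has the same conjugacy function. By (\ref{ode}), $\phi^{\circ j}-x$ and $\phi-x$ thus have the same zeros in $\overline D_t(0)$. Finally, the derivative of $(T-1)^kx$ at $z$ is $(\phi'(z)-1)^k$, so $\phi_*'(z)=\log\phi'(z)$. This is nonzero because $0<|\phi'(z)-1|<\varpi$.
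\end{proof}

Given $f\in\cF_\lambda$, fix $q=mp^s$ such that $|1-\lambda^q|<\varpi$, and write
\[
Q(x)=\frac{f^{\circ q}(x)-x}{(\lambda^q-1)x},\qquad \log G=\sum_{k\geq1}\gamma_k\frac{x^k}{k}.
\]

\begin{corollary}\label{cor rho}
We have $r\leq\rho=\min\{1,\rad Q\}$, and $|\gamma_k|\leq\rho^{-k}$ for all $k$. If $\rho<1$, then $Q$ has a zero on $S_\rho(0)$, and $G'/G$ is meromorphic on a closed disc of radius greater than $\rho$. Its poles there are the zeros of $Q$ on $S_\rho(0)$, with the same multiplicities.
\end{corollary}

\begin{proof}
A periodic point in $\Delta_f$ is a zero of $g$, so $r\leq\rho$. Put $\rho'=\min\{1,\rad Q\}$. For $t<\rho'$ we have $\|f^{\circ q}-x\|_t=|1-\lambda^q|t<\varpi t$. If $\rho'<1$, then $Q$ has a zero on $S_{\rho'}(0)$, and the strict inequality persists for $t$ slightly larger than $\rho'$. Now apply Lemma \ref{lemma log} to $\phi=f^{\circ q}$. It gives $\rho=\rho'$ and $1+\sum\gamma_kx^k=xg'/g=V/Q$, from which the remaining statements follow.
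\end{proof}

If $f$ is a polynomial whose reduction is nonlinear, then $f^{\circ q}$ has a unit coefficient in some degree at least two, and so $\rho<1$.

\subsection{A normal form}\label{section normal}

\begin{lemma}\label{lemma normal}
Let $f=\lambda x+\sum_{i\geq2}a_ix^i$, $n\geq1$ and $0<d\leq1$. Suppose that $|a_i|\leq d$ for all $i$, and that $|1-\lambda^j|\geq d$ whenever $n\nmid j$. Then there are $\psi\in x+x^2\cO[[x]]$ and $U\in1+w\cO[[w]]$ such that $\hat f:=\psi\circ f\circ\psi^{-1}$ equals $\lambda xU(x^n)$. Put $\Lambda=\lambda^n$ and
\begin{equation}\label{def F}
F(w)=\Lambda wU(w)^n=\Lambda w(1+c_1w+c_2w^2+\cdots).
\end{equation}
If $wG_F(w)$ is the conjugacy function of $F$, then $r(f)^n=\min\{1,\rad G_F^{1/n}\}$.
\end{lemma}

\begin{proof}
Let $\psi_k$ and $\hat a_k$ be the coefficients of $\psi$ and $\hat f$. In degree $k$, the equation $\psi\circ f=\hat f\circ\psi$ expresses $(\lambda^k-\lambda)\psi_k-\hat a_k$ as an integer polynomial in $\lambda$, the $a_i$, and the $\psi_i,\hat a_i$ with $i<k$. Each monomial contains some $a_i$ or $\hat a_i$ with $i\geq2$. Put $\psi_k=0$ if $n\mid k-1$, and $\hat a_k=0$ otherwise. By induction $|\psi_k|\leq1$ and $|\hat a_k|\leq d$.

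As $\hat f(x)^n=F(x^n)$, the conjugacy function of $\hat f$ is $xG_F(x^n)^{1/n}$. Moreover $r(f)=r(\hat f)$, which gives the last statement.
\end{proof}

The lemma always applies with $n=m$ and $d=1$. Since $1/m\in\Zp$, we then have
\begin{equation}\label{reduction}
r(f)^m=r(F).
\end{equation}
Let $p$ be odd and write $U=1+u_1w+u_2w^2+\cdots$. By the characterization in terms of the iterative residue in \cite[Section 4]{LRL}, $\bar f$ is minimally ramified if and only if $u_1$ and $\frac{m+1}2u_1^2-u_2$ are units. We have $c_1=mu_1$ and $c_1^2-c_2=m(\frac{m+1}2u_1^2-u_2)$, so this condition reads
\begin{equation}\label{minram}
|c_1|=|c_1^2-c_2|=1.
\end{equation}

\section{The exact linearization disc}

\subsection{Truncation}

We first prove (\ref{truncation}). The sequence $(2k)^{1/k}$ is non-increasing. Hence Corollary \ref{cor rho} gives, for $k>N$,
\[
|\gamma_k/k|\,\rho_N^k\leq k(2N)^{-k/N}\leq1/2\leq\varpi .
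\]
By (\ref{exp}) and (\ref{group}), we may discard the terms of degree greater than $N$ in $\log G$ without changing $\min\{\rho_N,\rad G\}$. Proposition \ref{prop richard} now yields (\ref{truncation}).

\subsection{The nearest periodic points}

In the rest of this section $\rho<1$. Choose $c$ with $|c|=\rho$ and put $\Gamma(x)=G(cx)$, so that $\rad\Gamma=r/\rho$. The function $\Gamma'/\Gamma$ is meromorphic on $\overline D_{t_1}(0)$ for some $t_1>1$, and its poles lie on $S_1(0)$. Let $M_0$ be their number, counted with multiplicity. Let $D_1(x_1),\dots,D_1(x_J)$ be the distinct residue classes containing poles.

For $1\leq j\leq J$, let $\Omega_j$ be the sum of the principal parts at the poles in $D_1(x_j)$, and let $\alpha_j$ be the sum of their residues. If these poles are simple, Lemma \ref{lemma log} gives
\begin{equation}\label{alpha j}
\alpha_j=\sum_z\frac{\log\lambda^q}{\log(f^{\circ q})'(z)},
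\end{equation}
where $z$ runs over the periodic points in $D_\rho(cx_j)$.

The coordinate $y_j=x/(x_j-x)$ is an invertible element of $x\cO[[x]]$ under composition. It maps the complement of $D_1(x_j)$ in the projective line onto $\overline D_1(0)$. The rational differential $(\Omega_j-\alpha_j/(x-x_j))\,dx$ has no pole on this complement, including at infinity. Hence it equals $dH_j(y_j)$, where $H_j$ is a power series with $H_j(0)=0$ and radius of convergence greater than $1$. The primitive $H_0$ of $\Gamma'/\Gamma-\sum_j\Omega_j$ that vanishes at $0$ also has radius of convergence greater than $1$. Comparing logarithmic derivatives, we obtain
\begin{equation}\label{factorization}
\Gamma(x)=e^{H_0(x)}\prod_{j=1}^J\Bigl(1-\frac x{x_j}\Bigr)^{\alpha_j}e^{H_j(y_j)} .
\end{equation}

For $0\leq j\leq J$ choose $N_j\geq1$ such that the coefficients of $H_j$ of degree greater than $N_j$ have absolute value at most $\varpi$. This can be done explicitly. Indeed, $H_j'$ is a rational function for $j\geq1$. Moreover $\|x\Gamma'/\Gamma\|_{t_1}\leq1$ by (\ref{ode}), so the $k$th coefficient of $H_0$ is bounded by $kt_1^{-k}$. Define
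\begin{equation}\label{def theta}
\theta=\min\Bigl\{\min_{0\leq j\leq J}R_{N_j}(H_j),\ \min_{1\leq j\leq J}\frac{\varpi}{\kappa(\dist(\alpha_j,\Zp))}\Bigr\},
\qquad M=M_0+N_0+1.
\end{equation}
By (\ref{group}), (\ref{exp}), Lemma \ref{lemma binomial} and Proposition \ref{prop richard}, $\theta$ is the least value of $\min\{1,\rad E\}$ as $E$ runs over the factors in (\ref{factorization}).

Several factors may have the same radius, and their product may then converge on a larger disc. The next result bounds this cancellation.

\begin{proposition}\label{prop theta}
We have $\theta\leq r/\rho\leq\theta^{1/M}$.
\end{proposition}

\begin{proof}
The first inequality follows from (\ref{factorization}). Put $\hat r=r/\rho\leq1$. We must show that each factor $E$ in (\ref{factorization}) satisfies $\rad E\geq\hat r^M$.

Let $\widetilde\Gamma$ be obtained from (\ref{factorization}) by truncating $H_0$ at degree $N_0$. Then $\rad\widetilde\Gamma\geq\hat r$. The differential $d\log\widetilde\Gamma$ is rational and has at most $M$ poles on the projective line, counted with multiplicity. Fix $j\geq1$ and regard $\widetilde\Gamma$ as a power series in $y=y_j$. Below, all derivatives and norms refer to $y$. Put
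\[
\Omega=\frac{\widetilde\Gamma'}{\widetilde\Gamma},\qquad Y_k=\frac{y^k\,\widetilde\Gamma^{(k)}}{k!\,\widetilde\Gamma}.
\]
Then $Y_0=1$ and $(k+1)Y_{k+1}=yY_k'+(y\Omega-k)Y_k$. Hence $Y_k$ is rational, and where $\Omega\,dy$ has a pole of order $e\geq0$, it has a pole of order at most $ke$. So $Y_k$ has no pole in $D_1(0)$, and unless it vanishes identically it has at most $kM$ zeros. For $t<\hat r$ we have $\|Y_k\|_t\leq1$, since $\|\widetilde\Gamma\|_t=\|1/\widetilde\Gamma\|_t=1$. Each zero contributes a factor at most $1/t$ to $\|Y_k\|_1/\|Y_k\|_t$. Letting $t\to\hat r$ we find
\begin{equation}\label{Yk}
\|Y_k\|_1\leq\hat r^{-kM}.
\end{equation}

Now expand in Laurent series on an annulus $1<|y|<t_2$ containing no poles of $\Omega$ or $H_j'$. Since $\|Y_k\|_t\to\|Y_k\|_1$ as $t$ decreases to $1$, all Laurent coefficients of $Y_k$ are bounded by $\hat r^{-kM}$. We have $1-x/x_j=1/(1+y)$, and $D_1(x_j)$ is the disc $|y|>1$ about infinity. Therefore
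\[
\Omega=H_j'(y)-\alpha_j/y+\Omega_-(y),
\]
where $\Omega_-$ contains only powers $y^i$ with $i\leq-2$. By Taylor's formula,
\[
\sum_{k\geq0}Y_kX^k=\exp\Bigl(\sum_{k\geq1}\frac{y^k\Omega^{(k-1)}}{k!}X^k\Bigr)
=\Bigl(\sum_{k\geq0}Y_k^+X^k\Bigr)(1+X)^{-\alpha_j}\Bigl(\sum_{k\geq0}Y_k^-X^k\Bigr),
\]
where the three factors come from the three terms of $\Omega$. Here $Y_0^\pm=1$. For $k\geq1$, the series $Y_k^+$ contains only positive powers of $y$, and $Y_k^-$ only negative powers.

We claim that $\binom{-\alpha_j}{k}$ and all coefficients of $Y_k^\pm$ are bounded by $\hat r^{-kM}$. The difference between $Y_k$ and $Y_k^++\binom{-\alpha_j}k+Y_k^-$ is a sum of products of terms with smaller indices adding up to $k$. By induction and (\ref{Yk}), the coefficients of $Y_k^++\binom{-\alpha_j}k+Y_k^-$ satisfy the bound. The three summands have no power of $y$ in common, so the claim follows.

We have $Y_k^+=y^k(e^{H_j})^{(k)}/(k!\,e^{H_j})$, and its coefficient of $y^k$ is the $k$th coefficient of $e^{H_j}$. Hence $\rad e^{H_j}\geq\hat r^M$ and $\rad(1+X)^{\alpha_j}\geq\hat r^M$ for all $j\geq1$. Since $\rad\Gamma=\hat r\geq\hat r^M$, the identity (\ref{factorization}) then gives $\rad e^{H_0}\geq\hat r^M$.
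\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

If $\theta=1$, then $r=\rho$ by Proposition \ref{prop theta}. The sphere $S_r(0)$ then contains a periodic point, so $r\in p^{\mathbb Q}$ and $\Delta_f$ is the open disc.

If $\theta<1$ and $2N\theta^{N/M}<1$, then $r\leq\theta^{1/M}\rho<\rho_N$, and (\ref{truncation}) gives $r=r_N\in p^{\mathbb Q}$. It remains to see that $G$ diverges on $S_r(0)$, which follows by a standard argument. Suppose that it converges there. As $G'/G$ converges on $D_\rho(0)$, the series $G$ has no zeros on $\overline D_r(0)$. Take a partial sum $G_0$ of $G$ with $\|G-G_0\|_r<\varpi$. Then $G_0$ has no zeros on $\overline D_r(0)$, and $H=\log(G/G_0)$ satisfies $\|H\|_r<\varpi$. The derivative $H'=G'/G-G_0'/G_0$ has radius of convergence greater than $r$, and hence so does $H$. Thus $\|H\|_t\leq\varpi$ for some $t>r$. By (\ref{exp}), $\rad G>r$, a contradiction. \qed

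\section{Optimal estimates of linearization discs}

In this section $F$ is the series (\ref{def F}) with $n=m$, and $\sum b_kw^k$ is its conjugacy function. We put
\[
\varepsilon=\Lambda-1,\qquad \xi=\max\{|p|,|\varepsilon|\}<1,\qquad h_i=\max\{|i|,|\varepsilon|\},
\]
and $h(I)=\prod_{i\in I}h_i$ for an interval $I$ of positive integers.

\subsection{The formal solution}

Let $C_{l,j}\in\cO$ be the coefficient of $w^j$ in $(1+c_1w+c_2w^2+\cdots)^l$. The Schr\"oder equation reads $(1-\Lambda^k)b_{k+1}=\sum_{l=1}^k\Lambda^{l-1}C_{l,k+1-l}\,b_l$. Give the interval $[l,k]$ the weight
\[
W([l,k])=\Lambda^{l-1}C_{l,k+1-l}\prod_{i=l}^{k-1}(1-\Lambda^i).
\]
By induction on $k$,
\begin{equation}\label{partition}
B_k:=b_{k+1}\prod_{i=1}^k(1-\Lambda^i)=\sum_{\mathcal P}\prod_{I\in\mathcal P}W(I),
\end{equation}
where $\mathcal P$ runs over the partitions of $[1,k]$ into intervals. Call an interval \emph{principal} if it is a singleton or a pair $\{i-1,i\}$ with $p\mid i$.

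\begin{lemma}\label{lemma weights}
For every interval, $|W(I)|\leq h(I)$. If $I$ is not principal, then $|W(I)|\leq\xi^{\#I/5}h(I)$.
\end{lemma}

\begin{proof}
For a singleton, $|W(\{l\})|=|lc_1|\leq h_l$. Let $I$ have $j\geq2$ elements, of which $u$ are prime to $p$. Then $u\geq1$ and $j\leq2u+1$. We have $|W(I)|\leq|\varepsilon|^{j-1}$ and $h(I)\geq|\varepsilon|^{j-u}$, so $|W(I)|\leq|\varepsilon|^{u-1}h(I)$. If $u\geq2$, then $u-1\geq j/5$ and we are done. If $u=1$ and $I$ is not principal, then $j\leq3$ and the first element $l$ of $I$ is divisible by $p$. The estimate $|1-\Lambda^l|\leq\xi|\varepsilon|$ then gains a factor $\xi$.
\end{proof}

\begin{lemma}\label{lemma product}
The products $\Pi_k=\prod_{i=1}^k|1-\Lambda^i|/h_i$ satisfy $\Pi_k^{1/k}>\tau^m$ for all $k\geq1$, and $\Pi_k^{1/k}\to\tau^m$.
\end{lemma}

\begin{proof}
The quotient $|1-\Lambda^i|/h_i$ depends only on the valuation $n$ of $i$; call it $\chi_n$. We have $|1-\Lambda^{pi}|\leq\xi|1-\Lambda^i|$ and $h_{pi}\geq\xi h_i$. Hence $\chi_n/\chi_{n-1}\leq1$, and this ratio equals $1/p$ for large $n$. Now
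\[
\Pi_k=\chi_0^k\prod_{n\geq1}\Bigl(\frac{\chi_n}{\chi_{n-1}}\Bigr)^{\lfloor k/p^n\rfloor},
\qquad
\tau^m=\prod_{n\geq0}\chi_n^{(p-1)/p^{n+1}}=\chi_0\prod_{n\geq1}\Bigl(\frac{\chi_n}{\chi_{n-1}}\Bigr)^{1/p^n},
\]
and both statements follow.
\end{proof}

\subsection{The extremal series}

For positive multiples $i$ of $p$, put
\[
\ell_i=-ic_1^2+\Bigl(\binom{i-1}2c_1^2-c_2\Bigr)\varepsilon .
\]

\begin{theorem}\label{thm extremal}
Every $f\in\cF_\lambda$ satisfies $r(f)\geq\tau(\lambda)$. Equality holds if and only if both of the following conditions hold:
\begin{enumerate}[(a)]
\item $p=2$ or $|c_1|=1$;
\item $|\ell_i|=h_i$ for every positive multiple $i$ of $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{partition}) and the two lemmas,
\begin{equation}\label{strict}
|b_{k+1}|^{-1/k}\geq\Pi_k^{1/k}>\tau^m\qquad\text{for all }k\geq1.
\end{equation}
Also $\tau^m<\Pi_1<1$. In view of (\ref{reduction}), this proves $r(f)\geq\tau$.

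The principal pairs are mutually disjoint. Call a partition \emph{reduced} if no principal pair occurs in it as two singletons. Put
\[
W^*(\{i-1,i\})=W(\{i-1,i\})+W(\{i-1\})W(\{i\})\qquad\text{for }p\mid i,
\]
and $W^*=W$ on all other intervals. Then (\ref{partition}) holds with $W^*$ in place of $W$ and with $\mathcal P$ running over the reduced partitions. Lemma \ref{lemma weights} holds for $W^*$ as well. We have $C_{l,1}=lc_1$ and $C_{l,2}=lc_2+\binom l2c_1^2$. Moreover, for $p\mid i$ the numbers $\Lambda$, $1-i$ and $(1-\Lambda^{i-1})/\varepsilon$ are all within $\xi$ of $1$. Hence
\begin{equation}\label{pair}
|W^*(\{i-1,i\})-\ell_i|\leq\xi h_i .
\end{equation}

Suppose that (a) and (b) hold, and let $p\mid k$. Exactly one reduced partition of $[1,k]$ consists of principal intervals. By (\ref{pair}), its term has absolute value $h([1,k])$. All other terms are strictly smaller. Thus $|b_{k+1}|=1/\Pi_k$, and Lemma \ref{lemma product} gives $r(F)=\tau^m$.

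Suppose that (a) or (b) fails. We claim that there are $\xi_1<1$ and an arithmetic progression $\mathcal S$, with difference divisible by $p$, with the following property. For each $i\in\mathcal S\cap[1,k]$, every reduced partition has an interval $I$ that meets $\{i-1,i\}$ and satisfies $|W^*(I)|\leq\xi_1^{\#I}h(I)$.

If (a) fails, take the integers $i\equiv1\pmod p$. The interval containing $i$ is either non-principal, or a singleton whose weight has absolute value $|c_1|<1$. If (b) fails, then $|\ell_{i_0}|<h_{i_0}$ for some $i_0$. By continuity, $|\ell_i|/h_i$ stays below a constant less than $1$ for all $i$ congruent to $i_0$ modulo a high power of $p$. For such $i$, either $\{i-1,i\}$ belongs to the partition and (\ref{pair}) applies, or it meets a non-principal interval. This proves the claim.

The intervals in the claim have total length at least $\#(\mathcal S\cap[1,k])$. Therefore $|B_k|\leq\xi_1^{\#(\mathcal S\cap[1,k])}h([1,k])$, and so $\liminf|b_{k+1}|^{-1/k}>\tau^m$. Together with (\ref{strict}), this gives $r(F)>\tau^m$.
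\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $c_1=1$. Then $|\ell_i|=h_i$ whenever $|i|>|\varepsilon|$. For $|i|\leq|\varepsilon|$, condition (b) says that $c_2$ and $\binom{i-1}2-i/\varepsilon$ lie in different residue classes. This excludes only finitely many classes for $c_2$, and the residue field is infinite. Every pair $(c_1,c_2)\in\cO^2$ arises from a polynomial $\lambda x(1+u_1x^m+u_2x^{2m})\in\cF_\lambda$. Hence the bound $\tau$ is attained.

If $p$ is odd and $|\varepsilon|>1/p$, then $h_i=|\varepsilon|>|i|$ and $\binom{i-1}2\equiv1\pmod p$ for $p\mid i$. So (a) and (b) together are equivalent to (\ref{minram}).
\end{proof}

\section{The quadratic case}

\subsection{Closed forms}\label{section closed}

We use the following consequences of Epstein's refinement of the Fatou--Shishikura inequality \cite[Theorem 1]{Ep}. A complex quadratic polynomial has at most one indifferent cycle. If this cycle is parabolic, then it has a single cycle of petals, and its iterative residue has positive real part. In particular $A(\zeta)\neq0$.

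We first treat a fixed point that is much closer to the origin than all other periodic points.

\begin{proposition}\label{prop one cycle}
Let $F=\Lambda w(1+c_1w+\cdots)\in\cF_\Lambda$, $\varepsilon=\Lambda-1$ and $n\geq1$. Suppose that $|\varepsilon|\leq|n|\varpi^2|c_1|^2$. Then $F$ has a fixed point $w_1$ with $|w_1|=|\varepsilon/c_1|$, and no other nonzero periodic point in $\overline D_{|w_1|}(0)$. Moreover,
\[
\rad G_F^{1/n}=\frac{|w_1|\,\varpi}{\kappa(\dist(\alpha,\Zp))},\qquad\text{where }\alpha=\frac{\log\Lambda}{n\log F'(w_1)}.
\]
\end{proposition}

\begin{proof}
Put $t_0=\varpi|c_1|$, so that $|\varepsilon/c_1|\leq|n|\varpi t_0$. For $|\varepsilon/c_1|<t<t_0$, the linear term of $F(w)/w-1=\varepsilon+\Lambda c_1w+\cdots$ is strictly dominant at radius $t$. Hence this series has a single zero $w_1$ in $D_{t_0}(0)$. The zero is simple and $|w_1|=|\varepsilon/c_1|$. Also $\|F-w\|_t=|c_1|t^2<\varpi t$, so Lemma \ref{lemma log} applies. It gives the statement on periodic points. Writing $\log G_F=\sum\gamma_kw^k/k$, it also gives
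\[
1+\sum_{k\geq1}\gamma_kw^k=\frac{V_1(w)}{1-w/w_1},\qquad \rad V_1\geq t_0,\qquad V_1(w_1)=-n\alpha,
\]
where the last equality is the formula for the residue.

Thus $\gamma_kw_1^k$ is the sum of the terms of degree at most $k$ in $V_1(w_1)$. It follows that $\gamma_kw_1^k=-n\alpha+\beta_k$, where
\[
|\beta_k|\leq(|w_1|/t_0)^{k+1}\leq(|n|\varpi)^{k+1}\leq|nk|\varpi .
\]
Consequently
\[
G_F^{1/n}=(1-w/w_1)^\alpha\exp\Bigl(\sum_{k\geq1}\frac{\beta_k}{nk}(w/w_1)^k\Bigr),
\]
and by (\ref{exp}) the last factor has $\rad\geq|w_1|$. Since $w_1$ is a fixed point, $\rad G_F^{1/n}\leq\rad G_F\leq|w_1|$. The result follows from (\ref{group}) and Lemma \ref{lemma binomial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We begin with statement 2. Choose $a$ with $|a|=d$, and let $f(x)=P_\lambda(ax)/a=\lambda x+ax^2$. For $\lambda\in D_\varpi(\zeta)$ and $n\nmid j$ we have $|1-\lambda^j|=|1-\zeta^j|\geq d$. So the construction of $F$ in Lemma \ref{lemma normal} applies on this whole disc, including its center. The $c_i$ are rational functions of $\lambda$, bounded by $1$ on the disc.

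At $\lambda=\zeta$ we have $\hat f^{\circ n}=x+c_1x^{n+1}+\cdots$, so $c_1(\zeta)=a^nA(\zeta)$. The hypothesis therefore reads $|\lambda-\zeta|\leq\varpi^2|c_1(\zeta)|^2$. By the Schwarz lemma,
\[
|c_1(\lambda)-c_1(\zeta)|\leq|\lambda-\zeta|/\varpi<|c_1(\zeta)|.
\]
Hence $|c_1(\lambda)|=d^n|A(\zeta)|$. As $|\lambda^n-1|=|n||\lambda-\zeta|$, Proposition \ref{prop one cycle} applies to $F$.

The nonzero periodic points of $\hat f$ with $|x|^n\leq|w_1|$ are thus the solutions of $x^n=w_1$. On these, $\hat f$ is multiplication by the $n$th root of unity $\lambda U(w_1)$. Its distance to $\zeta$ is less than $\varpi$, so it equals $\zeta$. Hence these points form one cycle of period $n$, with multiplier $\mu=F'(w_1)^n$. The formula now follows from $r(P_\lambda)^n=d^nr(f)^n=d^n\rad G_F^{1/n}$.

In statement 1, the first line is a case of Theorem \ref{thmB}. For the second line, let $\zeta$ be the root of unity of order $m$ in $D_1(\lambda)$. Minimal ramification gives $|A(\zeta)|=1$, and $|\lambda-\zeta|=|1-\lambda^m|\leq1/p\leq\varpi^2$. So statement 2 applies with $n=m$. Finally $\sigma^m=\varpi|1-\lambda^m|$ by (\ref{def sigma}).
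\end{proof}

\begin{remark}\label{rem almost all}
For $P_\zeta$ with $\zeta$ of order $m$, the numbers $c_1$ and $c_1^2-c_2$ lie in $\mathbb Q(\zeta)$ and do not depend on $p$. They are nonzero by the results of \cite{Ep} quoted above. Hence, for each $m$, condition (\ref{minram}) holds in all residue classes of order $m$ for all but finitely many $p$.
\end{remark}

\begin{remark}
For $\zeta=-1$ we have $c_1=-2$ and $c_1^2-c_2=11/2$. So among odd primes only $p=11$ is exceptional, a case already noticed in \cite{LRL}. Let $p=11$ and $\lambda=-1-u$, with $11^{-1/2}<|u|\leq11^{-1/5}$. The cycle of period two has multiplier $\mu=4+2\lambda-\lambda^2$, and $\mu\lambda^4=1-11u^2-24u^3-\cdots$. Hence $\dist(\alpha,\Zp)=|\alpha+1/2|=|u|^2$. Statement 2 of Theorem \ref{thmC} gives $r(P_\lambda)=|u|^{-1/11}\sigma$, whereas $\tau=|u|^{-1/22}\sigma$.
\end{remark}

\subsection{Dependence on the multiplier}\label{section dependence}

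\begin{proof}[Proof of Theorem \ref{thmD}, statement 1]
First suppose that $\lambda_0$ is not a root of unity. Choose $q=mp^s$ with $d_0:=|1-\lambda_0^q|<\varpi$. On $D_{d_0}(\lambda_0)$ all the numbers $|1-\lambda^{mp^j}|$ are constant, and hence so is $\sigma$. The coefficients of $P_\lambda^{\circ q}$ vary by less than $d_0$, so $\rho$ is constant by Corollary \ref{cor rho}. Each $\gamma_k$ is a rational function of $\lambda$, bounded by $\rho^{-k}$ on this disc.

Let $\lambda,\lambda'\in D_{d_0}(\lambda_0)$, and put $\delta=|\lambda-\lambda'|/d_0$ and $t=\rho e^{-\delta}$. By the Schwarz lemma,
\[
\Bigl|\frac{\gamma_k(\lambda)-\gamma_k(\lambda')}k\Bigr|\,t^k\leq k\delta e^{-k\delta}\leq1/e<\varpi .
\]
By (\ref{exp}) and (\ref{group}),
\begin{equation}\label{comparison}
\min\{r(P_\lambda),\rho e^{-\delta}\}=\min\{r(P_{\lambda'}),\rho e^{-\delta}\}.
\end{equation}
Both radii are at most $\rho$, so $|\Upsilon(\lambda)-\Upsilon(\lambda')|\leq\delta$.

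Next let $\zeta$ be a root of unity of order $n$. Since $\prod_{j=1}^{n-1}(1-\zeta^j)=n$, formula (\ref{def sigma}) gives $\sigma^n=|n|\varpi|1-\lambda^n|$ for $0<|\lambda-\zeta|<\varpi$. By Theorem \ref{thmC}, for $\lambda$ near $\zeta$,
\begin{equation}\label{upsilon}
e^{-n\Upsilon(\lambda)}=|nA(\zeta)|\,\kappa(\dist(\alpha(\lambda),\Zp)).
\end{equation}
The function $F(w)/w-1$ is a convergent power series in $\lambda-\zeta$ and $w$, and $c_1(\zeta)\neq0$. By the implicit function theorem, $w_1=-\varepsilon/c_1+O(\varepsilon^2)$ is holomorphic at $\lambda=\zeta$, and $F'(w_1)=1-\varepsilon+O(\varepsilon^2)$. So $\alpha$ extends holomorphically to $\zeta$, with $\alpha(\zeta)=-1/n$.

The function $\log\kappa$ is continuous. Its derivative is $p^{-j-1}/\delta$ on $(p^{-j-1},p^{-j})$ for $j\geq0$, and $1/\delta$ on $(1,\infty)$, so it is $1$-Lipschitz. Thus (\ref{upsilon}) defines a Lipschitz extension of $\Upsilon$ near $\zeta$. Its value at $\zeta$ is as stated, because $\kappa(\dist(-1/n,\Zp))$ equals $\varpi$ if $p\nmid n$ and $1/|n|$ if $p\mid n$.
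\end{proof}

\begin{remark}\label{rem lip}
At $\zeta=1$ we have $\alpha=\log\lambda/\log(2-\lambda)=-1+\varepsilon+O(\varepsilon^2)$. If $|\varepsilon|$ is small and is not an integer power of $p$, then $\dist(\alpha,\Zp)=|\varepsilon|$. Hence $|\Upsilon(\lambda)-\Upsilon(1)|\geq|\lambda-1|/p$, so no H\"older exponent greater than $1$ is possible.
\end{remark}

\subsection{Periodic points on the boundary}

\begin{proof}[Proof of Theorem \ref{thmD}, statement 2]
The set $\mathcal E$ is defined by $r=\rho$. If $r<\rho$ at $\lambda_0$, then (\ref{comparison}) shows that $r$ is constant near $\lambda_0$. So $\mathcal E$ is closed in the complement of the roots of unity.

Every residue class contains a root of unity $\zeta$ of order $n$ prime to $p$. Near $\zeta$, the holomorphic function $\alpha$ is constant or open, and $\alpha(\zeta)=-1/n\in\Zp$. Hence $\alpha(\lambda)\in\Zp$ for some $\lambda\neq\zeta$ arbitrarily close to $\zeta$. By Proposition \ref{prop one cycle}, such $\lambda$ belong to $\mathcal E$.

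It remains to show that $\mathcal E$ contains no disc $\mathcal U$. Suppose that it does. As in Section \ref{section dependence}, we may assume that $q$ and $\rho$ are constant on $\mathcal U$. The discriminant of $P_\lambda^{\circ q}(x)-x$ is a polynomial in $\lambda$ that does not vanish at $\lambda=0$. After shrinking $\mathcal U$, the roots $z_i(\lambda)$ are therefore simple and holomorphic, and their mutual distances are constant.

For each cycle $C$ in $\overline D_\rho(0)$, including $\{0\}$, let $\mu_C$ be the derivative of $P_\lambda^{\circ q}$ on $C$. Then $0<|\mu_C-1|<\varpi$, and we put $L_C=\log\mu_C$. By Theorem \ref{thmA}, $\theta=1$ on $\mathcal U$. So the holomorphic function $\alpha_1$ given by (\ref{alpha j}) takes its values in $\Zp$, and is therefore constant. Consequently the functions $1/L_C$ are linearly dependent over $\Cp$. We show that this is impossible.

Let $K=\Cp(\lambda,z_1,z_2,\dots)$, the function field of a curve, and identify $\Cp$ with $\mathbb C$ as an abstract field. No $\mu_C\in K$ is constant, since all multipliers of the complex polynomial $P_\lambda$ tend to infinity with $\lambda$. Suppose that $L_C$ and $L_{C'}$ are proportional, with $C\neq C'$. Comparing the residues of $d\mu_C/\mu_C$ and $d\mu_{C'}/\mu_{C'}$ shows that their ratio is rational. So $\mu_C^a=\mu_{C'}^b$ for some nonzero integers $a,b$. The complex curve has infinitely many points where $|\mu_C|=1$. All but finitely many of them would give a quadratic polynomial with two distinct indifferent cycles. Hence the $L_C$ are pairwise non-proportional.

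By Ostrowski's theorem \cite{Os,Ko}, primitives of elements of $K$ are algebraically independent over $K$, unless some nontrivial linear combination of them with constant coefficients lies in $K$. The differentials $dL_C$ have only simple poles, so a linear combination of the $L_C$ that lies in $K$ is constant. Choose a maximal family of $L_C$ with linearly independent differentials. This family is then algebraically independent, and every $L_C$ is a non-constant affine function of it. These affine functions are pairwise non-proportional, so their reciprocals have distinct polar hyperplanes. The reciprocals are therefore linearly independent, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} X.~Buff and A.~Ch\'eritat. The Brjuno function continuously estimates the size of quadratic Siegel disks. \emph{Ann. of Math.}, 164:265--312, 2006.

\bibitem{Ch} G.~Christol. The radius of convergence function for first order differential equations. \emph{Contemp. Math.}, 551:71--89, 2011.

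\bibitem{Ep} A.~L. Epstein. Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality. Stony Brook IMS preprint 1999/1, arXiv:math/9902158.

\bibitem{HY} M.~Herman and J.-C. Yoccoz. Generalizations of some theorems of small divisors to non archimedean fields. In \emph{Geometric Dynamics}, Lecture Notes in Math. 1007, pages 408--447. Springer, 1983.

\bibitem{Ko} E.~R. Kolchin. Algebraic groups and algebraic dependence. \emph{Amer. J. Math.}, 90:1151--1164, 1968.

\bibitem{L09} K.-O. Lindahl. Estimates of linearization discs in $p$-adic dynamics with application to ergodicity. arXiv:0910.3312, 2009.

\bibitem{L13} K.-O. Lindahl. The size of quadratic $p$-adic linearization disks. \emph{Adv. Math.}, 248:872--894, 2013.

\bibitem{LRL} K.-O. Lindahl and J.~Rivera-Letelier. Optimal cycles in ultrametric dynamics and minimally ramified power series. \emph{Compos. Math.}, 152:187--222, 2016.

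\bibitem{Lub} J.~Lubin. Nonarchimedean dynamical systems. \emph{Compositio Math.}, 94:321--346, 1994.

\bibitem{MMY} S.~Marmi, P.~Moussa, and J.-C. Yoccoz. The Brjuno functions and their regularity properties. \emph{Comm. Math. Phys.}, 186:265--293, 1997.

\bibitem{Os} A.~Ostrowski. Sur les relations alg\'ebriques entre les int\'egrales ind\'efinies. \emph{Acta Math.}, 78:315--318, 1946.

\bibitem{PRV} J.~Pettigrew, J.~A.~G. Roberts, and F.~Vivaldi. Complexity of regular invertible $p$-adic motions. \emph{Chaos}, 11:849--857, 2001.

\bibitem{Pu} A.~Pulita. Rank one solvable $p$-adic differential equations and finite Abelian characters via Lubin--Tate groups. \emph{Math. Ann.}, 337:489--555, 2007.

\bibitem{Ri} R.~Richard. Des $\pi$-exponentielles I: vecteurs de Witt annul\'es par Frobenius et algorithme de (leur) rayon de convergence. \emph{Rend. Semin. Mat. Univ. Padova}, 133:125--158, 2015.

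\bibitem{RL} J.~Rivera-Letelier. Dynamique des fonctions rationnelles sur des corps locaux. \emph{Ast\'erisque}, 287:147--230, 2003.

\bibitem{Sch} W.~H. Schikhof. \emph{Ultrametric Calculus}. Cambridge University Press, 1984.

\bibitem{TVW} E.~Thiran, D.~Verstegen, and J.~Weyers. $p$-adic dynamics. \emph{J. Statist. Phys.}, 54:893--913, 1989.

\end{thebibliography}

\end{document}
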